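\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\h}{\mathfrak h}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cA}{\mathcal A}
\newcommand{\kz}{\mathrm{KZ}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[KZ equations of reflection groups in characteristic $p$]
{All solutions of the KZ equations of a complex reflection group in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite complex reflection group $W$ defines KZ equations with values in its reflection representation. For $W=S_n$ and $p\nmid n$, Varchenko and Vologodsky found all solutions in characteristic $p$. We determine the solutions for every irreducible $W$, all values of the parameters, and every $p\nmid |W|$. For parameters in $\F_p$, either the $p$-curvature vanishes, or the solutions span exactly its image and the solutions of the dual equations span the annihilator of that image. We compute the number of solutions in all cases. For a well-generated group with constant parameter, the number is given by the exponents of $W$ twisted by Frobenius, and we construct polynomial solutions that generalize the $p$-hypergeometric ones. For the equations of Varchenko and Vologodsky we remove the restriction on $p$ and allow arbitrary weights.
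\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Knizhnik--Zamolodchikov equations were introduced in \cite{KZ} in conformal field theory. In \cite{SV}, polynomial solutions of these equations modulo a prime $p$ were obtained by replacing a hypergeometric integral with a coefficient of its integrand. Varchenko and Vologodsky \cite{VV} asked whether there are other solutions. They answered this question for the equations attached to the reflection representation of the symmetric group. KZ equations exist for every real or complex reflection group \cite{Ch,BMR}, and in this paper we find their solutions in characteristic $p$ for the reflection representation of any such group.

\subsection{KZ equations}

Let $W\subset GL(\h)$ be a finite irreducible complex reflection group of rank $r$. Let $z=(z_1,\dots,z_r)$ be linear coordinates on $\h$, and put $V=\h^*$. We regard $V$-valued functions on $\h$ as $1$-forms.

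Denote by $\cA$ the set of mirrors and by $S$ their complement. For $H\in\cA$, let $\alpha_H\in V$ be an equation of $H$, let $W_H$ be the cyclic group fixing $H$ pointwise, and let $n_H=|W_H|$. The element $\Omega_H=\sum_{w\in W_H}(1-w)$ acts on $V$ with rank one:
\[
\Omega_HI=\langle I,v_H\rangle\,\alpha_H,\qquad v_H\in\h,\quad \alpha_H(v_H)=n_H .
\]
Let $C_1,\dots,C_m$ be the $W$-orbits in $\cA$. Given $c=(c_1,\dots,c_m)$, write $c_H=c_j$ for $H\in C_j$. The Gaudin Hamiltonians and the equations $\kz(c)$ are
\begin{equation}\label{KZ}
G(y;c)=\sum_{H\in\cA}c_H\frac{\alpha_H(y)}{\alpha_H(z)}\,\Omega_H,\qquad
\partial_yI=G(y;c)\,I,\qquad y\in\h .
\end{equation}
The connection $\nabla^c_y=\partial_y-G(y;c)$ is flat and $W$-equivariant.

The sum of the $\Omega_H$ over $C_j$ acts on $V$ as the integer $h_j=n_H|C_j|/r$. Put $h=\sum h_j$ and $\kappa(c)=\sum h_jc_j$. Then $G(z;c)=\kappa(c)$. Since $\langle G(y;c)I,y'\rangle$ is symmetric in $y,y'$, we also have
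\begin{equation}\label{euler}
\langle G(y;c)I,z\rangle=\kappa(c)\,\langle I,y\rangle .
\end{equation}

\subsection{Reduction modulo $p$ and dual equations}

Let $K$ be a number field containing the $|W|$-th roots of unity, and let $\cO$ be the localization of its ring of integers at a prime above $p$. Let $\K$ be an algebraically closed field containing the residue field. Fix a $W$-stable $\cO$-lattice in $\h$ and choose the $\alpha_H$ primitive in the dual lattice. This defines the equations $\kz(c)$ over $\K$.

We call $p$ \emph{good} if it divides none of the numbers $n_H$, $h_j$, and the mirrors remain distinct modulo $p$. Every $p\nmid|W|$ is good. Indeed, $n_H$ and $h_j$ divide $|W|$, and reduction preserves the dimension of the fixed space of each subgroup of $W$. For $S_n$ the good primes are those not dividing $2n$.

By a solution we mean a rational solution. The solutions form a vector space over $\K(z^p)$, whose dimension we call the \emph{number of solutions}. The \emph{dual equations} are $\partial_yJ=-G(y;c)^\intercal J$ with $J\in\h$. For real $W$ and $p\nmid |W|$ they are the equations $\kz(-c)$.

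The operators $\Psi_i(c)=(\nabla^c_{\partial_i})^p$ are $\K(z)$-linear and commute. They are the $p$-curvature operators. By Cartier's theorem \cite[Theorem 5.1]{Ka}, the $\K(z)$-span of the solutions is their common kernel, and its dimension is the number of solutions.

For $x\in\F_p$ we denote by $\tilde x$ the representative of $x$ in $\{0,\dots,p-1\}$.

\subsection{The symmetric group}

For $W=S_n$, equations \eqref{KZ} are the case $a_1=\dots=a_n=c$ of the system
\begin{equation}\label{Laur}
\frac{\partial I_j}{\partial z_i}=\frac{a_iI_j-a_jI_i}{z_i-z_j}\quad(i\ne j),\qquad I_1+\dots+I_n=0 .
\end{equation}
Up to a gauge transformation, \eqref{Laur} is the $\mathfrak{sl}_2$ KZ system for singular vectors of depth one, with highest weights proportional to the $a_j$. For $a\in\F_p^n$, its $p$-hypergeometric solutions \cite{SV} are
\begin{equation}\label{hyp}
d\Big(\text{coefficient of }x^{\ell p-1}\text{ in }\prod_{j=1}^n(x-z_j)^{\tilde a_j}\Big),
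\qquad \ell=1,\dots,N,
\end{equation}
where $N=\big[(\tilde a_1+\dots+\tilde a_n)/p\big]$.

\begin{thm}[\cite{VV}]\label{thm VV}
Let $p\nmid n$ and $a_1=\dots=a_n\in\F_p^\times$. The solutions \eqref{hyp} form a flat basis of a subbundle, and the quotient is a trivial flat bundle. If $N>0$, then every solution lies in this subbundle.
\end{thm}

It is also proved in \cite{VV} that the connection is irreducible if $c\notin\F_p$ and $p>n$. Versions of Theorem \ref{thm VV} for difference equations and for $p$-adic solutions appear in \cite{MV} and \cite{VV2}.

\subsection{What do we prove?}

\subsubsection{Case $c\in\F_p^m$}
Let $\cU\subset V\otimes\K(z)$ be the sum of the images of the operators $\Psi_i(c)$, and put $\delta(c)=\dim\cU$.

\begin{thm}\label{thm A}
Let $W$ be any irreducible complex reflection group, $p$ a good prime, and $c\in\F_p^m$. Then $\Psi_i\Psi_j=0$ for all $i,j$, and $0\le\delta(c)<r$.
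\begin{enumerate}
\item[(i)] If $\delta(c)=0$, then $\kz(c)$ and the dual equations have $r$ solutions each.
\item[(ii)] If $\delta(c)>0$, then the solutions of $\kz(c)$ span exactly $\cU$, and the solutions of the dual equations span exactly the annihilator of $\cU$. The numbers of solutions are $\delta(c)$ and $r-\delta(c)$.
\end{enumerate}
\end{thm}

It therefore suffices to know $\delta(c)$ modulo $r$. Recall that $W$ is \emph{well generated} if it is generated by $r$ reflections. All real groups are well generated. Let $t_1,\dots,t_r$ be basic invariants of a well-generated group, of degrees $e_1+1\le\dots\le e_r+1=h$, and put $D=\partial/\partial t_r$. For $p\nmid h$, define $\mu_i\in\{1,\dots,h-1\}$ by
\[
p\,\mu_i\equiv-e_i\pmod h .
\]

\begin{thm}\label{thm B}
Let $W$ be well generated, let $p\nmid h$ be good, and let all parameters be equal to $c\in\F_p^\times$. Put
\[
N=\#\{\,i\mid \mu_i/h<\tilde c/p\,\}.
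\]
\begin{enumerate}
\item[(i)] We have $\delta(c)\equiv N\pmod r$. Thus $\kz(c)$ has $N$ solutions if $N>0$, and $r$ solutions if $N=0$.
\item[(ii)] Assume that $p\nmid|W|$, and let $\Phi_i$ be the invariant polynomials defined in \eqref{Phi}. The forms
\[
Q_i=d\big(D^{\,p-\tilde c}\,\Phi_i\big),\qquad \mu_i/h<\tilde c/p,
\]
are polynomial solutions of degree $h\tilde c-p\mu_i$. They form a flat basis of a subbundle over $S$, and the quotient is a trivial flat bundle. If $N>0$, then every solution is a $\K(z^p)$-linear combination of the $Q_i$.
\end{enumerate}
\end{thm}

For a Weyl group the $\mu_i$ are a permutation of the exponents $e_i$. Up to order, one can then take $\Phi_i=\sum_j(\partial t_i/\partial z_j)^pz_j$, in coordinates defined over $\Z$. For $S_n$ we recover $N=[n\tilde c/p]$. For other groups the $\mu_i$ can depend on $p$. For $H_4$ they are $1,11,19,29$ if $p\equiv\pm1\pmod 5$, and $7,13,17,23$ otherwise.

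In Theorem \ref{thm rest} we compute $\delta(c)$ for all remaining groups and parameters, for $p\nmid|W|$. For system \eqref{Laur} no hypothesis on $p$ is needed.

\begin{thm}\label{thm C}
For every prime $p$ and every $a\in\F_p^n$, the conclusions of Theorem \ref{thm A} hold for system \eqref{Laur}, with $r=n-1$ and $\delta(a)\equiv N\pmod{n-1}$. The solutions \eqref{hyp} are linearly independent at every point with distinct coordinates. If $N>0$, then they form a basis of all solutions over $\K(z^p)$.
\end{thm}

\subsubsection{Case $c\in\K^m\setminus\F_p^m$}

\begin{thm}\label{thm D}
Let $p$ be good and $c\notin\F_p^m$.
\begin{enumerate}
\item[(i)] If $\kappa(c)\notin\F_p$, then $\kz(c)$ has no nonzero solutions. If $\kappa(c)\in\F_p$ and $p\nmid|W|$, then the number of solutions is $1$.
\item[(ii)] If $m=1$, then $\nabla^c$ has no nonzero proper $W$-stable subconnection over $\K(z)$. If $W$ acts primitively on $\cA$, then $\nabla^c$ is irreducible over $\K(z)$.
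\end{enumerate}
\end{thm}

The last statement applies to $E_6$, $E_7$, $E_8$, and to $S_n$ with $n\ne4$. For these $S_n$ it replaces the hypothesis $p>n$ of \cite{VV} by $p\nmid 2n$.

\subsection{Deformation of the parameters}

The proofs in \cite{VV} use the cohomology of a family of curves. We use no integral representation for a general group $W$. Instead we move $c$ away from $\F_p^m$ along a generic formal curve. There the $p$-curvature has $r$ linearly independent eigenvalues, which a Galois group permutes transitively. Theorem \ref{thm A} then becomes a statement about one lattice, and $\delta(c)$ is the index of this lattice in the sum of its projections to the eigenlines.

The spectrum of the $p$-curvature of a periodic pencil was computed by Etingof and Varchenko \cite{EV2}, and Lemma \ref{lem iso} follows their argument. Their result covers reflection groups for almost all $p$, with no bound on the exceptions. Lemma \ref{lem P} supplies the required input for every $p$. For eigenvectors of the $p$-curvature see \cite{TV}.

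Two facts in characteristic zero that we use are also known, and we include proofs in the form needed here. One is the effect of integer shifts of $c$ on the KZ connection \cite{Op,BC,EV1}. The other is that $D$ shifts the parameter \cite{Du,FS}; for complex groups see \cite{KMS,AL}. The view of \eqref{KZ} and \eqref{Laur} as torsion-free connections comes from \cite{CHL}.

Our method needs the rank of the connection to equal the dimension of the base. We do not treat other representations of $W$, and in particular not the $\mathfrak{sl}_2$ equations of higher depth.

\subsection{Organization of the paper}

Section \ref{sec 2} proves Theorem \ref{thm A} for any pencil with two properties, (T) and (P). Section \ref{sec 3} verifies them for reflection groups and proves Theorem \ref{thm D}. Sections \ref{sec 4} and \ref{sec 5} prove Theorems \ref{thm C} and \ref{thm B}. Section \ref{sec 6} treats the remaining groups.

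\section{Pencils of connections and their $p$-curvature}\label{sec 2}

In this section we describe the solutions of an abstract pencil and show how their number changes under a shift of the parameters.

\subsection{The set up}

Let $\h$ be an $r$-dimensional space over $\K$, let $V=\h^*$, and let $W\subset GL(\h)$ be a finite group, possibly trivial. A \emph{pencil} is a family of flat $W$-equivariant connections $\nabla^c_y=\partial_y-G(y;c)$ on $V\otimes\K(z)$ such that $G$ is linear in $c\in\mathbb A^m$ and satisfies \eqref{euler} for a nonzero linear form $\kappa$.

Flatness implies that the operators $G(y;c)$, $y\in\h$, commute. Let $b=(b_1,\dots,b_m)$ be indeterminates, and let $\bar F$ be an algebraic closure of $F=\K(z,b)$. Then
\[
\chi(X,y;b):=\det\big(X-G(y;b)\big)=\prod_{a=1}^r\big(X-\lambda_a(y)\big),\qquad \lambda_a\in V\otimes\bar F .
\]
Let $\Gamma$ be the group of automorphisms of $\bar F$ that fix $\K(b)$ and act on $\K(z)$ through an element of $W$. It acts semilinearly on $V\otimes \bar F$ and permutes the $\lambda_a$. We impose two conditions.
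\begin{enumerate}
\item[(T)] The $\lambda_a$ are distinct, and $\Gamma$ permutes them transitively.
\item[(P)] For each $k$, the coefficient of $X^{r-k}$ in $\det\big(X+\sum y_i\Psi_i(c)\big)$, as a polynomial in $c$, vanishes to order at least $k$ at every point of $\F_p^m$.
\end{enumerate}

\subsection{Spectrum of the $p$-curvature}

Let $\chi^{(p)}$ be obtained from $\chi\in\K(z)[X,y,b]$ by raising its coefficients to the $p$-th power.

\begin{lem}\label{lem iso}
We have $\det\big(X+\sum y_i\Psi_i(c)\big)=\chi^{(p)}(X,y;c^p-c)$.
\end{lem}

\begin{proof}
Let $f$ be the coefficient of $X^{r-k}$ on the left. The operator $\Psi_i(c)$ has degree at most $p$ in $c$, with top part $-G(\partial_i;c)^p$. Hence $\deg f\le pk$, and the part of $f$ of degree $pk$ is the corresponding coefficient of $\chi^{(p)}(X,y;c^p)$.

Put $\epsilon_j=c_j^p-c_j$. The ideal $(\epsilon)$ is the product of the maximal ideals of the points of $\F_p^m$, so $f\in(\epsilon)^k$ by (P). Write $f=\sum_\beta c^\beta f_\beta(\epsilon)$ with $0\le\beta_j<p$. Each $f_\beta$ has order at least $k$, and $\deg f=\max(|\beta|+p\deg f_\beta)$. So $f=f_0(\epsilon)$ with $f_0$ homogeneous of degree $k$, and $f_0$ is determined by the top part of $f$.
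\end{proof}

\subsection{The lattice}

Fix $c^0\in\F_p^m$ and consider the formal curve
\[
c_j(\tau)=c_j^0-\sum_{i\ge0}(\tau b_j^p)^{p^i},\qquad\text{so that}\qquad c_j(\tau)^p-c_j(\tau)=\tau b_j^p .
\]
Let $L=V\otimes\bar F[[\tau]]$. For $\xi\in\h\otimes\bar F$, the operator $\Psi_\xi=\sum\xi_i^p\,\Psi_i(c(\tau))$ acts on $L$. By Lemma \ref{lem iso} and (T), the space $L[\tau^{-1}]$ is a sum of $r$ joint eigenlines. Denoting the projections to them by $\pi_a$, we have
\[
\Psi_\xi=-\tau\sum_a\lambda_a(\xi)^p\,\pi_a .
\]
The group $\Gamma$ acts semilinearly on $L$, and $\gamma\Psi_\xi\gamma^{-1}=\Psi_{\gamma\xi}$. Hence it permutes the $\pi_a$ transitively. Put
\[
L^+=\bigoplus_a\pi_aL\ \supset\ L .
\]

\begin{thm}\label{thm lattice}
For a pencil satisfying {\rm(T)} and {\rm(P)}, the conclusions of Theorem \ref{thm A} hold at $c^0$, and $\delta(c^0)$ is the length of $L^+/L$.
\end{thm}

\begin{proof}
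By \eqref{euler} the map $y\mapsto G(y;b)$ is injective on $\h\otimes\bar F$. By (T) the operators $G(y;b)$ are simultaneously diagonalizable. Hence $\lambda_1,\dots,\lambda_r$ is a basis of $V\otimes\bar F$. Taking for $\xi$ the vectors of the dual basis, we see that the operators $N_a=\tau\pi_a$ preserve $L$ and have the same $\bar F$-span as the $\Psi_i(c(\tau))$. In particular,
\[
\tau L^+\subset L\subset L^+ .
\]

Let $\bar N_a$ be the reduction of $N_a$ on $L/\tau L=V\otimes\bar F$. These operators have the same span as the $\Psi_i(c^0)$. All their products vanish, because $N_a^2=\tau N_a$ and $N_aN_{a'}=0$ for $a\ne a'$. The sum of their images is
\[
\cU\otimes\bar F=\tau L^+/\tau L .
\]
Thus $\delta(c^0)$ is the length of $L^+/L$. It is less than $r$ because $L\not\subset\tau L^+$. If it is zero, then the $p$-curvature vanishes and (i) follows from Cartier's theorem.

Assume that $\delta(c^0)>0$, and let $u_a$ generate $\pi_aL$. Then $u_a\notin L$ for some $a$, and by transitivity for all $a$. Suppose that the class of $x=\sum x_au_a\in L$ is killed by $\bar N_a$. Then $x_au_a\in L$, so $x_a$ is divisible by $\tau$. Hence the common kernel of the $\bar N_a$ is $\tau L^+/\tau L=\cU\otimes\bar F$.

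The dual connection has $p$-curvature operators $-\Psi_i^\intercal$, whose common kernel is the annihilator of $\cU$. Cartier's theorem now gives (ii).
\end{proof}

\subsection{Shift operators}

A \emph{shift operator} with step $j\in\Z^m$ is a nonzero $W$-equivariant element $g\in\operatorname{End}V\otimes\K(z)[c]$ such that $g\nabla^c=\nabla^{c-j}g$. We write $\ord_{c^0}$ for the multiplicity of a polynomial in $c$ at $c^0$.

\begin{prop}\label{prop shift}
Assume {\rm(T)} and {\rm(P)}, and let $g$ be a shift operator with step $j$. Then $\det g\ne0$, and for $c^0\in\F_p^m$ we have
\[
\delta(c^0)-\delta(c^0-j)\equiv\ord_{c^0}\det g\pmod r .
\]
\end{prop}

\begin{proof}
Let $L'$ and $\pi'_a$ be the lattice and the projections for $c^0-j$. The $b_i^p$ are algebraically independent over $\K(z)$. So substituting $c(\tau)$ turns a polynomial of multiplicity $k$ at $c^0$ into a series of order $k$.

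We obtain a nonzero map $g:L\to L'$ that commutes with $\Gamma$ and with the $p$-curvature. Thus $g\pi_a=\pi'_ag$. By transitivity there is one integer $k$ such that $g\pi_aL=\tau^k\pi_a'L'$ for all $a$. So $\det g\ne0$ and $gL^+=\tau^kL'^+$. Computing the length of $L'^+/gL$ in two ways gives
\[
rk+\delta(c^0)=\delta(c^0-j)+\ord_{c^0}\det g .\qedhere
\]
\end{proof}

\begin{cor}\label{cor shift}
Let the pencil be the reduction of a pencil over $\cO$. Suppose that over $K$ there is a shift operator with step $j$ and determinant $\gamma(z)P(c)$, where $P\in\cO[c]$ has nonzero reduction $\bar P$. Then $\delta(c^0)-\delta(c^0-j)\equiv\ord_{c^0}\bar P\pmod r$.
\end{cor}

\begin{proof}
Multiply the operator by a constant so that it is integral for the Gauss valuation of $K(z)$ and has nonzero reduction. The reduction is a shift operator, so its determinant is nonzero. This determinant is therefore $\bar P$ times a nonzero function of $z$.
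\end{proof}

\section{Study of the KZ pencil of a reflection group}\label{sec 3}

In this section $W$ is an irreducible reflection group and $p$ is good. Lemmas \ref{lem T} and \ref{lem P}, together with Theorem \ref{thm lattice}, prove Theorem \ref{thm A}.

\subsection{Spectrum of the Gaudin Hamiltonians}

\begin{lem}\label{lem T}
The pencil \eqref{KZ} satisfies {\rm(T)}.
\end{lem}

\begin{proof}
The polynomial $\chi\in\K(z)[X,y,b]$ is monic in $X$, and its coefficients are regular on $S$. Along each mirror $H$ it has at most a simple pole, because $\Omega_H$ has rank one. The pole is present already in the trace $\sum n_Hb_H\alpha_H(y)/\alpha_H(z)$, because $p$ is good. Gauss valuations are additive, and they are nonpositive on monic polynomials. So in any factorization of $\chi$ into monic factors, all factors are regular on $S$, and exactly one of them has a pole along $H$.

Let $\chi'$ be the product of the distinct $W$-conjugates of a monic irreducible factor of $\chi$. Write $\chi=\chi'\chi''$ and suppose that $\chi''\ne1$. Both factors are $W$-invariant, so one of them, say $\theta$, has no pole along any mirror of $C_1$.

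Specialize $b$ to $(1,0,\dots,0)$. Now $\chi$ has poles only along $C_1$, so its monic factor $\theta$ has no poles at all. The polynomial $\chi$ is homogeneous for $\deg z_i=1$, $\deg X=-1$, and hence so is $\theta$. All coefficients of $\theta$ except the leading one have negative degree in $z$, and therefore vanish. So $\theta$ is a positive power of $X$. But $\chi=(X-h_1)^r$ at $y=z$, and $h_1\ne0$ in $\K$. This contradiction shows that $\chi=\chi'$.

It follows that $\Gamma$ is transitive on the distinct $\lambda_a$, and that they all have the same multiplicity. Extend the valuation along a mirror to $\bar F$. The trace has a simple pole, so some factor $X-\lambda_a(y)$ has valuation at most $-1$. The valuations of these factors are nonpositive and sum to $-1$. So exactly one factor has a pole, and the common multiplicity is $1$.
\end{proof}

\subsection{Integer shifts of the parameters}

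For a $W$-module $U$, let $\nabla_U^c$ be the flat connection defined by \eqref{KZ} with $\Omega_H$ acting on $U$.

\begin{lem}\label{lem twist}
For each $j\in\Z^m$ there is a $W$-module $U$ such that $\nabla_V^{c+j}$ and $\nabla_U^c$ are isomorphic over $K(z,c)$.
\end{lem}

\begin{proof}
Let $M_U(c)$ be the monodromy representation of the braid group $B=\pi_1(S/W)$ defined by $\nabla_U^c$. Its matrix entries are entire in $c$, and $M_U(0)=U$. We use two facts from \cite[Sections 2 and 4]{BMR}. First, $W$ is the quotient of $B$ by the relations $\sigma_H^{n_H}=1$, where the $\sigma_H$ are the braid reflections. Second, in $M_U(c)$ one has
\begin{equation}\label{Hecke}
(\sigma_H-1)\prod_{\zeta^{n_H}=1,\ \zeta\ne1}\big(\sigma_H-\zeta e^{2\pi i c_H}\big)=0 .
\end{equation}
The same relations hold in $M_V(c+j)$.

Let $\mathcal H$ be the quotient of $\C[[c]]B$ by \eqref{Hecke}, completed at $c=0$. Its reduction at $c=0$ is the semisimple algebra $\C W$. Lifting matrix units gives a homomorphism $\C W[[c]]\to\mathcal H$, which is surjective by completeness. Hence an $\mathcal H$-module that is free of finite rank over $\C[[c]]$ is determined by its reduction at $c=0$.

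Take $U=M_V(j)$. Then $M_V(c+j)\cong M_U(c)$ over $\C[[c]]$, so the two characters agree for all complex $c$. The representation $M_V(c+j)$ is irreducible for $c=-j$, and hence outside a proper analytic subset. Choose $c$ outside this subset with algebraically independent coordinates. Then $M_V(c+j)\cong M_U(c)$.

Both connections have regular singularities, so by \cite{De} they are related by an invertible matrix that is rational in $z$. Once a power of $\prod\alpha_H$ is fixed as denominator and the degree of the numerator is bounded, the intertwining condition is a linear system over $K(c)$. So there is an invertible solution over $K(z,c)$.
\end{proof}

\begin{lem}\label{lem P}
The pencil \eqref{KZ} satisfies {\rm(P)}.
\end{lem}

\begin{proof}
Take $j$ and $U$ as in Lemma \ref{lem twist}, and choose a $W$-stable $\cO$-lattice in $U$. Let $R$ be the localization of $\cO[z,c]$ at the prime generated by a uniformizer $\varpi$ of $\cO$. It is a discrete valuation ring. Our two connections give two $\nabla$-stable $R$-lattices $\Lambda$, $\Lambda'$ in one connection over $K(z,c)$.

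Their reductions have the same composition factors. Indeed, by interpolating lattices we may assume that $\varpi\Lambda\subset\Lambda'\subset\Lambda$. Then both reductions are built from $\Lambda/\Lambda'$ and $\Lambda'/\varpi\Lambda$.

So the $p$-curvatures of $\nabla_V^{c+j}$ and $\nabla_U^c$ have the same characteristic polynomial. The $p$-curvature of $\nabla_U^c$ is polynomial in $c$ and vanishes at $c=0$. This proves (P) at the class of $j$.
\end{proof}

\subsection{Proof of Theorem \ref{thm D}}

Choose $\beta\in\K^m$ with $\beta_j^p=c_j^p-c_j$. Then $\beta\ne0$, and $\kappa(\beta)=0$ if and only if $\kappa(c)\in\F_p$. By Lemma \ref{lem iso}, the joint eigenvalues of the $-\Psi_i(c)$ are the $p$-th powers of the joint eigenvalues of the $G(\partial_i;\beta)$.

(i) If $\kappa(\beta)\ne0$, then $G(z;\beta)$ is invertible. So $0$ is not a joint eigenvalue, and there are no nonzero solutions.

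Let $\kappa(\beta)=0$. By \eqref{euler} the images of all $G(y;\beta)$ lie in one hyperplane, so $0$ is a joint eigenvalue. We must show that it is simple.

There is a parabolic subgroup $W'$ of rank $r-1$ each of whose irreducible components has a single orbit of mirrors, with nonzero parameter. For $r=2$ take $W_H$ with $\beta_H\neq0$. For $r\ge3$ the classification \cite{LT} gives $m=2$, so $\beta_1\beta_2\ne0$. We then take $S_n\subset G(\ell,q,n)$, or $A_2\times A_1\subset F_4$, or $G_4\subset G_{26}$.

As $z$ tends to a generic point of the line fixed by $W'$, the leading term of $G(y;\beta)$ is the Gaudin Hamiltonian of $W'$. The latter has $r-1$ nonzero eigenvalues, as one sees at $y=z$ using $p\nmid|W|$. Hence the coefficient of $X$ in $\chi(X,y;\beta)$ is nonzero, and the eigenvalue $0$ is simple.

(ii) For $m=1$, each $\lambda_a/b$ is algebraic over $\K(z)$. So the joint eigenvalues of the $p$-curvature correspond to the $\lambda_a$ bijectively and $\Gamma$-equivariantly. A subconnection is stable under the $p$-curvature. It therefore determines a set of $\lambda_a$ stable under $\operatorname{Aut}(\bar F/F)$, and stable under $\Gamma$ if the subconnection is $W$-stable. The first claim follows from (T).

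By the proof of Lemma \ref{lem T}, $W$ permutes the irreducible factors of $\chi$ transitively, and each mirror is a pole of exactly one of them. The factors thus give a $W$-invariant partition of $\cA$ into at most $r$ blocks. For $r\ge2$ we have $|\cA|>r$, so primitivity forces a single block. Then $\chi$ is irreducible, which proves the second claim. \qed

\section{The $\mathfrak{sl}_2$ equations with arbitrary weights}\label{sec 4}

In this section we prove Theorem \ref{thm C}. System \eqref{Laur} is pulled back from $\h=\K^n/\K(1,\dots,1)$, and the pull-back does not change the number of solutions. On $\h$ it is a pencil with $W=1$, $\kappa(a)=\sum a_j$, and
\[
G(y;a)I=\sum_{i<j}\frac{y_i-y_j}{z_i-z_j}\,(a_jI_i-a_iI_j)\,(dz_i-dz_j).
\]

\subsection{Conditions (T) and (P)}

The polynomial $\sum_jb_j\prod_{i\ne j}(x-z_i)$ has degree $n-1$ in $x$. It is linear in $b$ with coprime coefficients, so it is irreducible over $F$. It is separable, as one sees at $b=(1,0,\dots,0)$. For each root $x$, the vector $\big(b_j/(x-z_j)\big)_j$ lies in $V\otimes\bar F$ and is an eigenvector of $G(\partial_i;b)$ with eigenvalue $b_i/(z_i-x)$. This proves (T).

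For generic complex $a$, the solutions are the differentials of the integrals $\int\prod(x-z_j)^{a_j}dx$ over Pochhammer contours. Up to a constant factor, differentiation in $z_k$ lowers $a_k$ by one. So $g_k=G(\partial_k;a)$ satisfies $g_k\nabla^a=\nabla^{a-1_k}g_k$, where $1_k$ is the $k$-th unit vector. This is an identity over $\Z$, so it holds over $\K$. In the coordinates $I_j$, $j\ne k$, we compute
\[
\det g_k=\frac{a_k^{n-2}\,\kappa(a)}{\prod_{j\ne k}(z_k-z_j)} .
\]
Thus the characteristic polynomial of the $p$-curvature is periodic in $a$. The $p$-curvature vanishes at $a=0$, so (P) holds.

Now raise each $a_k$ from $0$ to $\tilde a_k$, one unit at a time. At every step the new value of $a_k$ is nonzero, and $\kappa$ runs through $1,2,\dots,\sum\tilde a_j$. Proposition \ref{prop shift} gives $\delta(a)\equiv N\pmod{n-1}$.

\subsection{The $p$-hypergeometric solutions}

Put $\Phi=\prod(x-z_j)^{\tilde a_j}$. The forms \eqref{hyp} are solutions, because
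\[
(z_i-z_j)\partial_i\partial_j\Phi=a_i\partial_j\Phi-a_j\partial_i\Phi,\qquad \sum_j\partial_j\Phi=-\partial_x\Phi .
\]
We prove their independence at a point $z$ with distinct coordinates; compare \cite{SlV,VV}.

Let $\mathcal P$ be the space of polynomials in $x$ of degree less than $\deg\Phi$. The map $\mathcal P\to\K^N$ that takes the coefficients of $x^{\ell p-1}$ is surjective and kills derivatives. The polynomials $\partial_j\Phi$ span the subspace $\mathcal P'$ of elements divisible by $\prod_{a_j\ne0}(x-z_j)^{\tilde a_j-1}$.

Let $f\in\mathcal P$. Since $\tilde a_j<p$, the Chinese remainder theorem gives $u\in\mathcal P$ with $u'\equiv f$ modulo $(x-z_j)^{\tilde a_j-1}$ whenever $a_j\ne0$. Then $f-u'\in\mathcal P'$. Hence $\mathcal P'\to\K^N$ is surjective, which is the required independence.

We have $N\le n-1$. If $N>0$, then the number of solutions is $N$ by Theorem \ref{thm lattice}. Theorem \ref{thm C} is proved. \qed

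\section{Well-generated groups}\label{sec 5}

In this section $W$ is well generated. We use the following fact \cite[Theorem 2.4]{Be}: up to a constant factor, the discriminant $\Delta=\prod\alpha_H^{n_H}$ is a monic polynomial of degree $r$ in $t_r$ over $\C[t_1,\dots,t_{r-1}]$.

\subsection{The primitive derivation}

Write $D=\sum D_i\partial_i$ and $I=\sum I_idz_i$, and define
\[
g(c)I=G(D;c)I+\sum_iI_i\,dD_i .
\]
This operator is $W$-equivariant, regular on $S$, and homogeneous of degree $-h$. For a solution $I$ of $\kz(c)$ we have $g(c)I=d\langle I,D\rangle$. Put $\mathbf 1=(1,\dots,1)$.

\begin{prop}\label{prop D}
In characteristic zero we have $g(c)\nabla^c=\nabla^{c-\mathbf 1}g(c)$, and
\[
\det g(c)=\mathrm{const}\cdot\Delta^{-1}\prod_{i=1}^r\big(\kappa(c)-e_i\big)
\]
with a nonzero constant.
\end{prop}

\begin{proof}
Both identities are polynomial in $c$, so we may take $c$ complex and generic. By \eqref{euler}, every local solution is $I=df$ with $f=\langle I,z\rangle/(\kappa+1)$ homogeneous of degree $\kappa+1$. Also $g(c)\,df=d(Df)$.

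Consider a generic point of a mirror $H$. The residue $c_H\Omega_H$ has the nonresonant eigenvalues $0$ and $n_Hc_H$. So there is a basis of solutions $df_1,\dots,df_r$ of the following form:
\begin{itemize}
\item $f_1,\dots,f_{r-1}$ are holomorphic, $W_H$-invariant, and restrict to coordinates on $H$;
\item $f_r$ is $\alpha_H^{1+n_Hc_H}$ times a $W_H$-invariant unit.
\end{itemize}

On $\h/W$ the field $D$ is regular, and it is transversal to $\{\Delta=0\}$ at generic points. Therefore $Df_1,\dots,Df_{r-1}$ are holomorphic and $W_H$-invariant, and $Df_r$ is $\alpha_H^{1+n_H(c_H-1)}$ times an invariant unit. Hence
\[
\det g=\frac{dDf_1\wedge\dots\wedge dDf_r}{df_1\wedge\dots\wedge df_r}
\]
has at most a simple pole along $\{\Delta=0\}$ on $\h/W$. The pole is present if and only if $Df_1,\dots,Df_{r-1}$ restrict to coordinates on $H$. Since $\deg\det g=-rh=-\deg\Delta$, the product $\Delta\det g$ does not depend on $z$.

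We compute it on the punctured $t_r$-axis, which does not meet $\{\Delta=0\}$. The function $Y_i=\partial f/\partial t_i$ is homogeneous of degree $\kappa-e_i$. On the axis, Euler's identity reads $ht_r\,DY_i=(\kappa-e_i)Y_i$. So in the frame $dt_i$ the operator $g$ is diagonal there, with entries $(\kappa-e_i)/(ht_r)$. This proves the formula for $\det g$ and shows that the pole is present.

The connection $\nabla'=g\nabla^cg^{-1}$ is regular on $S$ and has the flat frame $dDf_i$. Near $H$, the forms $dDf_1,\dots,dDf_{r-1}$ and $\alpha_H^{-n_H(c_H-1)}dDf_r$ make a holomorphic frame. Along $H$ the first $r-1$ of them span $\ker\Omega_H$, and the last is proportional to $\alpha_H$. So the polar part of $\nabla'$ is $-(c_H-1)\Omega_H\,d\alpha_H/\alpha_H$, which is also the polar part of $\nabla^{c-\mathbf 1}$.

The difference $\nabla'-\nabla^{c-\mathbf 1}$ is thus a matrix of polynomial $1$-forms. It is invariant under dilations, so it is zero.
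\end{proof}

By Corollary \ref{cor shift}, for good $p$ and $c\in\F_p^m$ we obtain
\begin{equation}\label{rec}
\delta(c)-\delta(c-\mathbf 1)\equiv\#\{\,i\mid\kappa(c)=e_i\text{ in }\F_p\,\}\pmod r .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm B}\,{\rm(i)}]
For a constant parameter, $\kappa=hc$. The only $j\in\{1,\dots,p\}$ with $hj\equiv e_i\pmod p$ is
\[
j_i=(e_i+p\mu_i)/h .
\]
Since $\delta(0)=0$, formula \eqref{rec} gives $\delta(c)\equiv\#\{i\mid j_i\le\tilde c\}$. We have $0<e_i<h$ and $h\tilde c-p\mu_i\equiv e_i\pmod h$. So $j_i\le\tilde c$ if and only if $p\mu_i<h\tilde c$.
\end{proof}

\subsection{Polynomial solutions}

Assume now that $p\nmid|W|$. Averaging over $W$ shows that invariants and equivariant polynomial maps commute with reduction. We choose the $t_i$ over $\cO$ so that they reduce to basic invariants. Then $D$ reduces to $\partial/\partial t_r$ and preserves $\K[z]^W$.

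The reduction of $g$ is nonzero, since $\langle g(c)I,z\rangle=(\kappa+1-h)\langle I,D\rangle$. By Proposition \ref{prop shift} its determinant is nonzero. Hence Proposition \ref{prop D} holds over $\K$.

Let $V'$ be the $\K W$-module obtained by taking the $p$-th roots of all matrix entries of $V$ in the basis $dz_j$. The equivariant polynomial maps $\h\to V'$ form a free $\K[z]^W$-module. Let $\xi_i=(\xi_{i1},\dots,\xi_{ir})$, $i=1,\dots,r$, be a homogeneous basis. The group $W$ acts freely on $S$, so the $\xi_i$ are independent at each point of $S$. The polynomials
\begin{equation}\label{Phi}
\Phi_i=\sum_{j}\xi_{ij}(z)^p\,z_j
\end{equation}
are $W$-invariant. Their differentials $d\Phi_i=\sum_j\xi_{ij}^p\,dz_j$ form a flat frame for $\nabla^0$ on $S$.

The next lemma is a known consequence of Springer's theory of regular elements \cite{Sp}.

\begin{lem}\label{lem deg}
After reordering, $\deg\xi_i=h-\mu_i$.
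\end{lem}

\begin{proof}
Let $p\bar p\equiv1\pmod{|W|}$. The module $V'$ is the reduction of the Galois conjugate $U$ of $V$ under $\zeta\mapsto\zeta^{\bar p}$, so we may work over $\C$. Let $u_i$ and $u_i^*$ be the degrees of the basic equivariant maps to $U$ and to $U^*$.

Take a point $v\in S$ above the $t_r$-axis and a primitive $h$-th root of unity $\zeta$. The points $v$ and $\zeta v$ have the same invariants, so $\zeta v=wv$ for some $w\in W$. Evaluating the basic maps at $v$ shows that $w$ has the eigenvalues $\zeta^{u_i}$ on $U$ and $\zeta^{u_i^*}$ on $U^*$. Evaluating the $dt_i$ shows that it has the eigenvalues $\zeta^{e_i}$ on $V$.

After reordering, we get $u_i\equiv\bar pe_i\equiv-\mu_i$ and $u_i^*\equiv\mu_i\pmod h$. Hence $u_i\ge h-\mu_i$ and $u_i^*\ge\mu_i$.

Gutkin's formula (see \cite{LT}) computes $\sum u_i$ as the sum, over all mirrors $H$, of the corresponding degrees for $W_H$. Each $W_H$ acts on $U$ with exactly one nontrivial character. So $\sum u_i+\sum u_i^*=\sum_Hn_H=rh$, and all the inequalities are equalities.
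\end{proof}

\begin{proof}[Proof of Theorem \ref{thm B}\,{\rm(ii)}]
Put $k=p-\tilde c$. For a constant parameter $\tau$, the operator
\[
A(\tau)=g(\tau-k+1)\cdots g(\tau-1)\,g(\tau)
\]
intertwines $\nabla^\tau$ and $\nabla^{c+\tau}$. At every point of $S$, its determinant vanishes at $\tau=0$ to order exactly $\#\{i\mid j_i>\tilde c\}=r-N$.

The form $A(0)\,d\Phi_i=d(D^k\Phi_i)$ is a polynomial solution of $\kz(c)$. By Lemma \ref{lem deg} its degree is $p(h-\mu_i)-kh=h\tilde c-p\mu_i$. It therefore vanishes for the $r-N$ indices with $p\mu_i>h\tilde c$. For these indices put $R_i=A'(0)\,d\Phi_i$.

Write $A(\tau)$ in the frame $d\Phi_i$ and divide these $r-N$ columns by $\tau$. The new determinant is nonzero at $\tau=0$. So the $N$ forms $Q_i$ and the $r-N$ forms $R_i$ together make a frame on $S$.

Next, we have
\[
\nabla^{c+\tau}_y\big(A(\tau)\,d\Phi_i\big)=-\tau A(\tau)\,G(y;\mathbf 1)\,d\Phi_i .
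\]
Dividing by $\tau$ and setting $\tau=0$ shows that $\nabla^c_yR_i$ lies in the image of $A(0)$, which is the span of the forms $Q_j$. Thus the $R_i$ give a flat basis of the quotient.

Finally, if $N>0$, then the number of solutions is $N$ by part (i). So the $Q_i$ form a basis of the solutions.
\end{proof}

\section{The remaining groups and parameters}\label{sec 6}

In this section $p\nmid|W|$. For $r=1$ we have $\delta(c)=0$. By the Shephard--Todd classification \cite{LT}, a group of rank $r\ge3$ is either well generated with one orbit of mirrors, or one of
\[
G(\ell,q,n)\ \ (q<\ell),\qquad F_4,\qquad G_{26},\qquad G_{31}.
\]
So the next theorem, together with Theorem \ref{thm B}, covers every case.

We need some notation for $r=2$. The image of $W$ in $PGL(\h)$ is not cyclic. It has three orbits of lines with nontrivial stabilizers, of orders $\ell_1,\ell_2,\ell_3$, and every mirror is such a line. Put $\nu_k=n_Hc_H$ if the $k$-th orbit consists of mirrors $H$, and $\nu_k=0$ otherwise.

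\begin{thm}\label{thm rest}
Let $c\in\F_p^m$. The following congruences hold modulo $r$.
\begin{enumerate}
\item[(i)] Let $W=G(\ell,q,n)$ with $q<\ell$ and $n\ge3$. Let $c_2$ be the parameter of the coordinate hyperplanes. Then
\[
\delta(c)\equiv\Big[\frac{n\tilde c_1+\tilde a}{p}\Big],\qquad a=\frac{c_2}{q}-c_1-1+\frac1\ell .
\]
\item[(ii)] Let $W=F_4$ or $G_{26}$. Order the orbits so that the reflections in the mirrors of $C_1$ generate $W_1=D_4$ or $G_{25}$, respectively. Then
\[
\delta(c)\equiv\delta_{W_1}(c_1-c_2)+\#\{(i,j)\mid 0\le j<\tilde c_2,\ \kappa(c)-hj=e_i\text{ in }\F_p\},
\]
where $\delta_{W_1}$ is given by Theorem \ref{thm B}.
\item[(iii)] Let $W=G_{31}$ and $c=2u$. Put $\mathcal E=\{7,11,19,23,31,43,47,59\}$. Then
\[
\delta(c)\equiv\#\{(e,j)\mid e\in\mathcal E,\ 1\le j\le\tilde u,\ 60j\equiv e\ (\mathrm{mod}\ p)\}.
\]
\item[(iv)] Let $r=2$. Define $a\in\F_p^3$ by $1+a_i+a_j=(1+\nu_k)/\ell_k$ for $\{i,j,k\}=\{1,2,3\}$. Then
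\[
\delta(c)\equiv\big[(\tilde a_1+\tilde a_2+\tilde a_3)/p\big].
\]
\end{enumerate}
\end{thm}

\begin{proof}
(i) The equations for $G(\ell,q,n)$ are those for $G(\ell,1,n)$ with $c_2$ replaced by $c_2/q$. So let $q=1$. This group is well generated, with $h=\ell n$, $e_i=\ell i-1$ and $\kappa=\ell(n-1)c_1+\ell c_2$.

For $c_1=0$ the forms $z_i^{\ell\tilde c_2}dz_i$ are $n$ independent solutions, so $\delta=0$. By \eqref{rec}, $\delta(c)$ is congruent to the number of pairs $(i,j)$ with $1\le i\le n$, $0\le j<\tilde c_1$ and
\[
a+n(\tilde c_1-j)+1-i=0\quad\text{in }\F_p .
\]
The integers $n(\tilde c_1-j)+1-i$ run once through $1,\dots,n\tilde c_1$, which gives the formula.

(ii) Apply \eqref{rec} $\tilde c_2$ times. At the point $(c_1-c_2,0)$ the equations are those of $W_1$.

(iii) We first work in characteristic zero. Let $w$ be a regular element of order $4$ in the Weyl group of $E_8$, so that $w^2=-1$. By \cite{Sp}, $G_{31}$ is the centralizer of $w$, acting on $\h=\ker(w-\sqrt{-1})$. It has $60$ reflections.

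The roots $\alpha$ and $w\alpha$ are orthogonal and have proportional restrictions to $\h$. The $60$ elements $s_\alpha s_{w\alpha}$ are the reflections of $G_{31}$, and
\[
(1-s_\alpha)+(1-s_{w\alpha})=1-s_\alpha s_{w\alpha}.
\]
So the KZ connection of $E_8$, restricted to $S\subset\h$, splits according to the two eigenspaces $V\oplus\bar V$ of $w$. On $V$ it is the KZ connection of $G_{31}$.

The operator $g(c)$ of $E_8$ is equivariant and homogeneous of degree $-30$. On $S$ it therefore anticommutes with $w$, and it consists of two blocks $g':V\to\bar V$ and $g'':\bar V\to V$. By Proposition \ref{prop D}, their determinants share between them the eight simple factors $30c-e$, where $e$ runs over the exponents of $E_8$.

Let $t$ be Saito's flat basic invariant of degree $e+1$. Then $dt$ is a solution for $c=e/30$ \cite[Section 2]{FS}. It vanishes nowhere on $S$, and $g$ kills it because $Dt$ is constant. On $S$ we have $w\,dt=(\sqrt{-1})^{e}\,dt$, so $dt$ lies in $V$ exactly when $e\equiv3\pmod 4$. Hence $\det g'$ has the factors with $e=7,11,19,23$, and $\det g''$ has those with $e=1,13,17,29$.

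Thus $g''(c-1)\,g'(c)$ is a shift operator for $G_{31}$ with step $2$. Its determinant is a function of $z$ times $\prod_{e\in\mathcal E}(30c-e)$. The formula follows from Corollary \ref{cor shift} and $\delta(0)=0$.

(iv) Let $P_k$ be the product of the $\ell_k$-th powers of the equations of the lines in the $k$-th orbit. The three forms have the same degree $M$, the order of the image of $W$ in $PGL(\h)$. By Klein's classical relation they can be scaled so that $P_1+P_2+P_3=0$.

Define $\varphi:\h\to\mathbb A^3/\text{translations}$ by $x_2-x_3=P_1$, $x_3-x_1=P_2$, $x_1-x_2=P_3$. This map is \'etale outside the three orbits of lines. Pull back by $\varphi$ the system \eqref{Laur} in the variables $x_1,x_2,x_3$, regarded as a connection on the cotangent bundle.

Take a line $\alpha=0$ of the $k$-th orbit, and linear coordinates $(s,\alpha)$ that diagonalize its stabilizer. Then $P_1,P_2,P_3$ are polynomials in $s$ and $\alpha^{\ell_k}$. For generic complex $\nu$, the pulled-back system has near this line two solutions $df_1$, $df_2$. Here $f_1$ is holomorphic in $(s,\alpha^{\ell_k})$ and is a coordinate along the line, and $f_2$ is a unit times
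\[
P_k^{1+a_i+a_j}=\alpha^{1+\nu_k}\cdot(\text{unit}).
\]
As in the proof of Proposition \ref{prop D}, this determines the polar parts of the connection, and hence the connection itself. The result is polynomial in $\nu$, so for our values of $\nu$ the pull-back is $\nabla^c$.

It remains to reduce modulo $p$. After adjoining to $W$ scalars of order prime to $p$, all lines of the three orbits become mirrors. So they remain distinct modulo $p$, and the $P_k$ can be scaled to have nonzero, pairwise coprime reductions. Since $p\nmid M\ell_1$, the map $\varphi$ remains generically \'etale. Such a pull-back preserves $\delta$, and the formula follows from Theorem \ref{thm C}.
\end{proof}

\end{document}
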